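\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\HH}{\mathbb H}
\newcommand{\F}{\mathcal F}
\newcommand{\Ffd}{\mathcal F_{\mathrm{fd}}}
\newcommand{\Ffin}{\mathcal F_{\mathrm{fin}}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Prob}{Prob}
\DeclareMathOperator{\KL}{KL}

\begin{document}

\title{Amalgamation of amenable groups and the RFD property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
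Shulman proved that free products of polycyclic-by-finite groups amalgamated over a central subgroup have residually finite-dimensional (RFD) full C*-algebras. We show that a central amalgamated free product of arbitrary amenable groups is RFD if and only if it is maximally almost periodic. The same holds for amalgamation over a normal subgroup on which the amalgam acts through an amenable group.

For polycyclic-by-finite factors we obtain the RFD property, and in fact property FD, whenever the common subgroup is central in one factor, or is normal in both and has Hirsch length at most $2$. In particular $\Z^2\rtimes SL_2(\Z)$ has property FD. This answers a question of Fournier-Facio and Willett on groups with relative property (T). In contrast, for each $n\ge4$ there is a residually finite amalgam of virtually abelian groups over a normal copy of $\Z^n$ which is not RFD.
\end{abstract}

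\maketitle

\section{Introduction}

Do the finite-dimensional representations of a discrete group $G$ determine the norm of $C^*(G)$? If they do, $G$ is called \emph{residually finite-dimensional} (RFD). If representations with finite image already suffice, $G$ has \emph{property FD} of Lubotzky and Shalom \cite{LS}. There are obvious necessary conditions. An RFD group is \emph{maximally almost periodic} (MAP), that is, its points are separated by finite-dimensional representations, and a group with property FD is residually finite (RF). These conditions are sufficient for amenable groups \cite{BL,LS}, but not in general \cite{Bekka}.

The next class to consider consists of the amalgamated free products
$$G=G_1\ast_HG_2$$
of amenable groups. For trivial $H$ the RFD property passes from the factors to $G$ by a theorem of Exel and Loring \cite{EL}. Infinite $H$ was treated by Korchagin \cite{Kor} for abelian factors, and by Courtney and Shulman \cite{CS} for central amalgams of virtually abelian groups. The main theorem of Shulman \cite[Th.~6.7]{Sh} says that $G$ is RFD if $H$ is central and finitely generated and the factors have compatible filtrations. This covers central amalgams of polycyclic-by-finite groups. Chirvasitu \cite{Chi} showed that for central $H$ the algebra $C^*(G)$ is a continuous field over $\widehat H$, and used this to treat infinitely generated $H$ when $G_i$ and $G_i/H$ are RF (see, however, Proposition \ref{nilp}).

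More recently Shulman \cite{Sh2} proved that $G$ is RFD when $H$ is finite and the factors are RF. She also proved that $C^*(G)$ always has the weaker MF property; a featured example is
\begin{equation}\label{SL2}
\Z^2\rtimes SL_2(\Z)=(\Z^2\rtimes\Z/4)\ast_{\Z^2\rtimes\Z/2}(\Z^2\rtimes\Z/6).
\end{equation}
Further permanence results for RFD and FD are due to Shulman and Skalski \cite{SS} and to Fournier-Facio and Willett \cite{FFW}.

This raises the question of whether failure of MAP is the only obstruction for such amalgams. Our first result says that it is in the central case, and in a larger one.

\medskip
\noindent{\bf Theorem A.} {\it Let $G_1,G_2$ be amenable and let $H$ be normal in both. Suppose that the image of $G=G_1\ast_HG_2$ in $\operatorname{Aut}(H)$ is amenable, for instance that $H$ is central. Then $G$ is RFD if and only if it is MAP, and $G$ has property FD if and only if it is RF.}
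\medskip

Compatible filtrations make $G$ residually finite \cite[Prop.~2]{Bau}, so Theorem A contains \cite[Th.~6.7]{Sh}. For central $H$, Corollary \ref{central} gives a necessary and sufficient condition in terms of the factors alone. Our second result allows non-amenable actions on $H$.

\medskip
\noindent{\bf Theorem B.} {\it Let $G_1,G_2$ be polycyclic-by-finite. Then $G_1\ast_HG_2$ has property FD, and hence is RFD, if either

(i) $H$ is central in one of the factors, or

(ii) $H$ is normal in both factors and has Hirsch length at most $2$.

\noindent In particular $\Z^2\rtimes SL_2(\Z)$ has property FD.}
\medskip

Fournier-Facio and Willett \cite[Section 1]{FFW} ask for an RFD or FD group which has property (T), or at least property (T) relative to an infinite subgroup. The pair $(\Z^2\rtimes SL_2(\Z),\Z^2)$ has relative property (T), so Theorem B answers the relative version. It also gives an RFD group C*-algebra without the local lifting property, by \cite{ISW}.

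In general the answer to our question is negative, even for virtually abelian factors.

\medskip
\noindent{\bf Theorem C.} {\it For every $n\ge4$ there are finitely generated virtually abelian groups $G_1,G_2$ with a common normal subgroup $H\cong\Z^n$ such that $G_1\ast_HG_2$ is RF but not RFD.}
\medskip

Thus for normal amalgams of polycyclic-by-finite groups the RFD property is automatic in Hirsch length at most $2$, and can fail in every Hirsch length at least $4$. We do not know what happens in Hirsch length $3$.

The positive results rest on an approximation theorem, valid for arbitrary $H$, for representations of $G$ whose restriction to $H$ is contained in a multiple of the regular representation. To pass from these to all representations we tensor with quasi-regular representations, as Lubotzky and Shalom did \cite{LS}. For Theorem B(ii) we must also handle representations of $\Z^2$ with singular spectrum. For this we prove that a singular non-atomic measure on the plane determines a measurable field of probability measures on the projective line, equivariant under the area-preserving affine maps in any given countable group that preserves its measure class.

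Section 2 fixes terminology. Section 3 contains the approximation theorem and Section 4 the result on singular measures. Theorems A and B are proved in Section 5. Section 6 treats HNN-extensions, and Section 7 contains the negative results.

\section{Preliminaries}

Groups are countable and discrete. Representations are unitary and act on separable Hilbert spaces. We write $\lambda$ for a left regular representation, $L(G)$ for the group von Neumann algebra, and $\Tr$, $\tr$ for the usual and the normalized trace of a matrix.

\subsection{Weak containment}
Let $\Ffd$ be the class of finite-dimensional representations and $\Ffin$ the subclass of those with finite image. The letter $\F$ stands for either class. We write $\pi\prec\F$ if each diagonal coefficient of $\pi$ is a pointwise limit of diagonal coefficients of members of $\F$. A group is \emph{$\F$-approximable} if all its representations satisfy $\pi\prec\F$. This means RFD for $\Ffd$ and FD for $\Ffin$.

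An amenable group is $\F$-approximable if $\F$ separates its points \cite{BL,LS}. Finitely generated virtually free groups have property FD \cite{LS}. By continuity of induction,
\begin{equation}\label{ind}
\ell^2(G/L)\prec\ell^2(G/K)\quad\text{if $K\triangleleft L\le G$ and $L/K$ is amenable.}
\end{equation}

\begin{definition}
Let $H\le G$. A representation $\pi$ of $G$ is \emph{$H$-regular} if $\pi|_H$ is contained in a multiple of $\lambda_H$.
\end{definition}

In this case $\pi|_H$ extends to a normal representation of $L(H)$. By Fell's absorption principle, $\pi\otimes\sigma$ is $H$-regular whenever $\sigma$ is. If $N\le H$ has finite index, then $\pi|_H\subset\operatorname{Ind}_N^H\pi|_N$, so $N$-regular representations are $H$-regular. In particular every representation is $H$-regular when $H$ is finite.

\subsection{Separation}
\begin{definition}
Let $G=G_1\ast_HG_2$. We say that $\F$ \emph{separates the amalgam} if for each $g\in G_1\cup G_2$ the following hold. If $g\ne e$, then $\rho(g)\ne1$ for some representation $\rho\in\F$ of $G$. If $g\notin H$, then $\rho(g)\notin\spn\rho(H)$ for some such $\rho$.
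\end{definition}

Recall from \cite{Bau} that \emph{compatible filtrations} are families of finite index normal subgroups $A_j\triangleleft G_1$ and $B_j\triangleleft G_2$, each with trivial intersection, such that $A_j\cap H=B_j\cap H$ and $\bigcap HA_j=\bigcap HB_j=H$.

\begin{lemma}\label{sep}
$\F$ separates the amalgam in each of the following cases.

(i) $\F$ separates the points of $G$, and each $g\in(G_1\cup G_2)\setminus H$ fails to commute with some element of the centralizer $C_G(H)$.

(ii) There exist compatible filtrations.

(iii) $G_1,G_2$ are polycyclic-by-finite, and $H$ is central in one of them or normal in both. If $H$ is normal in both, then moreover $G$ is RF.
\end{lemma}
\begin{proof}
(i) If $k\in C_G(H)$ and $\rho([g,k])\neq1$, then $\rho(g)\notin\spn\rho(H)$.

(ii) $G$ maps onto an amalgam of the finite groups $G_1/A_j$ and $G_2/B_j$. This amalgam has a finite quotient in which both factors embed. Take the regular representations of these quotients.

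(iii) If $H$ is central in one factor, compatible filtrations exist by \cite[Cor.~3.8]{Sh}. Let $H$ be normal, and let $H^m$ be the subgroup generated by the $m$-th powers in $H$. These subgroups are normal in $G$, have finite index in $H$, and intersect trivially. Each $G/H^m$ is an amalgam of RF groups over a finite subgroup, so it is RF \cite[Th.~3]{Bau}. Hence $G$ and $G/H$ are RF. For $g\notin H$ take $\rho=1\oplus\sigma$, where $\sigma\in\Ffin$ is trivial on $H$ and $\sigma(g)\ne1$.
\end{proof}

\section{Approximation of $H$-regular representations}

In this section $G=G_1\ast_HG_2$, the groups $G_i$ are amenable, and $\F$ separates the amalgam. The first lemma combines Uhlmann's formula with the Powers--St\o rmer inequality.

\begin{lemma}\label{uhl}
Let $\mathcal A$ be a unital $*$-algebra of operators on a finite-dimensional Hilbert space. Let $\psi_1,\psi_2$ be the functionals on $\mathcal A$ given by vectors $\eta_1,\eta_2$. Then $\|\eta_1-u\eta_2\|^2\le\|\psi_1-\psi_2\|$ for some unitary $u\in\mathcal A'$.
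\end{lemma}
\begin{proof}
Both sides are additive over the simple summands of $\mathcal A$. So we may assume that $\mathcal A=M_a$ acts by left multiplication on $a\times b$ matrices. With $h_i=\eta_i\eta_i^*$,
\begin{align*}
\min_{u\in U(b)}\|\eta_1-\eta_2u\|_2^2&=\Tr h_1+\Tr h_2-2\|h_1^{1/2}h_2^{1/2}\|_1\\
&\le\|h_1^{1/2}-h_2^{1/2}\|_2^2\le\|h_1-h_2\|_1.\qedhere
\end{align*}
\end{proof}

\begin{lemma}\label{ucp}
Let $\pi$ be an $H$-regular representation of $G$ on $\mathcal H$. There are representations $\rho_n:G\to M_{d_n}$ in $\F$ with the following property. Put
$$M=\prod_nM_{d_n},\qquad D=\prod_n\spn\rho_n(H),\qquad\rho=(\rho_n)_n.$$
Then there are u.c.p.\ maps $\Phi_1,\Phi_2:M\to B(\mathcal H)$ which agree on $D$ and satisfy $\Phi_i(\rho(g))=\pi(g)$ for $g\in G_i$.
\end{lemma}
\begin{proof}
For $\sigma\in\F$ let $E_\sigma$ be the trace preserving expectation onto $\spn\sigma(H)$. Let $S\subset(G_1\cup G_2)\setminus\{e\}$ be finite. A direct sum of separating representations and the trivial one gives $\sigma\in\F$ with $|\tr\sigma(g)|<1$ on $S$ and $\|E_\sigma(\sigma(g))\|_2<1$ on $S\setminus H$, where the $2$-norm is normalized. We have $\spn\sigma^{\otimes k}(H)\subset(\spn\sigma(H))^{\otimes k}$, so for $\sigma^{\otimes k}$ both quantities are at most the $k$-th powers of the original ones. Hence we can choose $\rho_n\in\F$ such that, for $g\in G_1\cup G_2$,
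\begin{equation}\label{mix}
\tr\rho_n(g)\to0\ \text{ if }g\ne e,\qquad\|E_{\rho_n}(\rho_n(g))\|_2\to0\ \text{ if }g\notin H.
\end{equation}

Let $\tau$ be the limit of the coordinate traces on $M$ along a free ultrafilter. By \eqref{mix}, $\delta_g\mapsto\rho(g)$ defines an isometry $v_i:\ell^2(G_i)\to L^2(M,\tau)$. For $x\in M$ the operator $E_i(x)=v_i^*xv_i$ commutes with right translations. Thus $E_i:M\to L(G_i)$ is u.c.p., and $E_i(\rho(g))=\lambda(g)$ for $g\in G_i$. The Fourier coefficient of $E_i(x)$ at $g$ is $\tau(\rho(g)^*x)$. If $x\in D$, it vanishes for $g\notin H$ by \eqref{mix}. Therefore
$$E_1(x)=E_2(x)\in L(H)\qquad(x\in D).$$

Let $\tilde\pi$ be the normal extension of $\pi|_H$ to $L(H)$. It suffices to find u.c.p.\ maps $\Psi_i:L(G_i)\to B(\mathcal H)$ which extend $\tilde\pi$ and send $\lambda(g)$ to $\pi(g)$, since then $\Phi_i=\Psi_i\circ E_i$ work.

Take almost invariant unit vectors $\zeta_k\in\ell^2(G_i)$, and put $\phi_k(g)=\langle\lambda(g)\zeta_k,\zeta_k\rangle$. By Fell absorption, $\lambda(g)\mapsto\pi(g)\otimes\lambda(g)$ extends to a normal representation of $L(G_i)$. Compressing it to $\mathcal H\otimes\zeta_k$ gives a normal u.c.p.\ map $\Psi_{i,k}$ with $\Psi_{i,k}(\lambda(g))=\phi_k(g)\pi(g)$. By normality $\Psi_{i,k}|_{L(H)}=\tilde\pi\circ m_k$, where $m_k$ is the normal u.c.p.\ Fourier multiplier on $L(H)$ given by $\phi_k|_H$. Since $\phi_k\to1$ pointwise, $m_k(x)\to x$ ultraweakly for all $x\in L(H)$. Any point-ultraweak cluster point of $(\Psi_{i,k})_k$ can serve as $\Psi_i$.
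\end{proof}

\begin{theorem}\label{regular}
Let $G_1,G_2$ be amenable and suppose that $\F$ separates the amalgam $G=G_1\ast_HG_2$. Then every $H$-regular representation $\pi$ of $G$ satisfies $\pi\prec\F$.
\end{theorem}
\begin{proof}
We use the notation of Lemma \ref{ucp}. Let $\mathcal K\subset\mathcal H$ be a subspace with orthonormal basis $e_1,\dots,e_k$. The states
$$\varphi_i([x_{pq}])=\frac1k\sum_{p,q}\langle\Phi_i(x_{pq})e_q,e_p\rangle,\qquad i=1,2,$$
on $M_k(M)$ agree on $M_k(D)$. The states of $M_k(M)$ that depend on only finitely many coordinates $n$ form a convex weak$^*$ dense set of states. Choose a net of pairs $(\psi_1,\psi_2)$ of such states converging to $(\varphi_1,\varphi_2)$. Then $(\psi_1-\psi_2)|_{M_k(D)}\to0$ weakly in the predual of the von Neumann algebra $M_k(D)$. By Mazur's theorem we may pass to convex combinations and assume that
$$\|(\psi_1-\psi_2)|_{M_k(D)}\|\to0 .$$

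For each pair in the net, choose a finite direct sum $\Theta:M\to B(\mathcal L)$ of coordinate representations, with repetitions, such that each $\psi_i$ is given by a vector $\eta_i=(\eta_{i,p})_p\in\mathcal L^k$. Lemma \ref{uhl} gives unitaries $u\in\Theta(D)'$ with $\|\eta_1-u^{\oplus k}\eta_2\|\to0$. Put $\rho'=\Theta\circ\rho\in\F$. Since $u$ commutes with $\rho'(H)$, the formulas
$$\sigma|_{G_1}=\rho'|_{G_1},\qquad\sigma|_{G_2}=u\rho'(\cdot)u^*|_{G_2}$$
define a finite-dimensional representation $\sigma$ of $G$.

Define $V_i:\mathcal K\to\mathcal L$ by $V_1e_p=\sqrt k\,\eta_{1,p}$ and $V_2e_p=\sqrt k\,u\eta_{2,p}$. Along the net $\|V_1-V_2\|\to0$ and
$$\langle\sigma(g)V_i\xi,V_i\zeta\rangle\to\langle\pi(g)\xi,\zeta\rangle\qquad(g\in G_i,\ \xi,\zeta\in\mathcal K).$$
It follows that $\|\sigma(g)V_1\xi-V_1\pi(g)\xi\|\to0$ whenever $g\in G_1\cup G_2$ and $\xi,\pi(g)\xi\in\mathcal K$.

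Now let $\xi\in\mathcal H$ and finitely many words $w$ in $G_1\cup G_2$ be given. Take $\mathcal K$ containing $\xi$ and $\pi(w')\xi$ for all final segments $w'$ of these words. Induction on the length gives
$$\langle\sigma(w)V_1\xi,V_1\xi\rangle\to\langle\pi(w)\xi,\xi\rangle.$$
This proves the theorem for $\Ffd$. If $\F=\Ffin$, each $\sigma$ factors through $\rho'(G_1)\ast_{\rho'(H)}\rho'(G_2)$. This group is finitely generated and virtually free, so $\sigma\prec\Ffin$, and hence $\pi\prec\Ffin$.
\end{proof}

\section{Auxiliary results on singular measures}

Let $\HH$ be the set of positive definite real $2\times2$ matrices of determinant $1$. An affine map $g(x)=Lx+v$ with $|\det L|=1$ acts on $\HH$ by $gJ=(L^{-1})^{\mathsf T}JL^{-1}$. This is a model of the hyperbolic plane, whose unit speed geodesics are the translates of $\tau\mapsto\diag(e^\tau,e^{-\tau})$. We view $\HH\cup\partial\HH$ as the closed Klein disc, so that hyperbolic and Euclidean convexity of sets agree.

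\begin{theorem}\label{measure}
Let $\Lambda$ be a countable group of affine maps of $\R^2$ with determinants $\pm1$. Let $\mu$ be a $\Lambda$-quasi-invariant probability measure on $\R^2$ which has no atoms and is singular with respect to Lebesgue measure. Then there is a Borel map $\kappa:\R^2\to\Prob(\partial\HH)$ such that $\kappa(gx)=g\kappa(x)$ for all $g\in\Lambda$ and $\mu$-almost all $x$.
\end{theorem}

The alternative ``atomic or absolutely continuous'' is familiar from the classification of stationary measures on tori \cite{BFLM}, but here only quasi-invariance is assumed. We sum entropies over scales, in the spirit of \cite{HS}, and obtain convex functions on $\HH$. Stochastic localization \cite{Eldan,EM} shows that these functions cannot stay bounded on a disc.

\subsection{A square function}
Let $\nu$ be a compactly supported probability measure on $\R^2$. Let $X$ have law $\nu$, let $B$ be an independent planar Brownian motion, and put $\theta_t=tX+B_t$ and $Y_t=\theta_t/t$. The conditional law of $X$ given $(\theta_s)_{s\le t}$ has $\nu$-density
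$$D_t(x)=Z_t^{-1}\exp(\theta_t\cdot x-t|x|^2/2),$$
where $Z_t$ is the normalizing constant. Let $a$, $A$ and $S$ be its mean, covariance matrix and third central moment tensor. They are bounded. The process $W_t=\theta_t-\int_0^ta_s\,ds$ is a Brownian motion in the filtration of $\theta$, and It\^o's formula gives the standard equations
\begin{equation}\label{sde}
\begin{gathered}
d\log Z=a\cdot d\theta-\tfrac12|a|^2dt,\qquad da=A\,dW,\\
dA_{ij}=\sum_kS_{ijk}\,dW_k-(A^2)_{ij}\,dt.
\end{gathered}
\end{equation}
Put
$$c=\tfrac t2(A_{11}+A_{22}),\qquad b=\big(\tfrac t2(A_{11}-A_{22}),\,tA_{12}\big),\qquad Q_T(\nu)=\E\int_0^T|b|^2\,\frac{dt}t.$$
The eigenvalues of $tA$ are $c\pm|b|$, so $|b|\le c$. Also $\E c\le1$, because $\E\Tr A=\E|X-a|^2\le\E|X-Y_t|^2=2/t$.

\begin{lemma}\label{square}
If $\nu$ is singular and has no atoms, then $Q_\infty(\nu)=\infty$.
\end{lemma}
\begin{proof}
Suppose that $Q_\infty(\nu)<\infty$. By \eqref{sde},
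$$dc=(c-c^2-|b|^2)\frac{dt}t+m\cdot dW,\qquad db=(1-2c)\,b\,\frac{dt}t+l\,dW,$$
where
$$m_k=\tfrac t2(S_{11k}+S_{22k}),\qquad l_{1k}=\tfrac t2(S_{11k}-S_{22k}),\qquad l_{2k}=tS_{12k}.$$
The symmetry of $S$ gives $m=(l_{11}+l_{22},\,l_{21}-l_{12})$. Hence $|m|^2\le2\|l\|^2$, where matrix norms are Hilbert--Schmidt norms.

\medskip
{\bf Claim.} Almost surely, $\int_1^\infty c\,\frac{dt}t<\infty$ or $\int_1^\infty(c-1)^2\frac{dt}t<\infty$.

{\it Proof of Claim.} Apply It\^o's formula to $|b|^2/(2+c)$, which lies between $0$ and $c$. The first order drift is at least $-5|b|^2/t$. The second order term is
$$\frac1{2+c}\Big\|l-\frac{b\,m^{\mathsf T}}{2+c}\Big\|^2\ \ge\ \frac14\Big(\frac1{\sqrt2}-\frac12\Big)^2|m|^2\,1_{\{c\le2\}}.$$
Taking expectations and using $\E c\le 1$, we get
\begin{equation}\label{qv}
\E\int_1^\infty1_{\{c\le2\}}|m|^2\,dt<\infty.
\end{equation}
Let $\psi\ge0$ be a convex $C^2$ function which equals $(c-1)^2$ on $[0,3/2]$ and is affine on $[2,\infty)$. Then
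\begin{multline*}
\E\int_1^T\psi'(c)(c^2-c)\frac{dt}t=\E\psi(c_1)-\E\psi(c_T)\\-\E\int_1^T\psi'(c)|b|^2\frac{dt}t+\frac12\E\int_1^T\psi''(c)|m|^2dt,
\end{multline*}
which is bounded above uniformly in $T$ by \eqref{qv}. Since $\psi'(c)(c^2-c)\ge\min(c,1)(c-1)^2$, almost surely
\begin{equation}\label{two}
\int_1^\infty\min(c,1)(c-1)^2\,\frac{dt}t<\infty.
\end{equation}
Finally let $\chi$ be smooth, equal to $0$ on $[0,1/3]$ and to $1$ on $[2/3,\infty)$. By \eqref{qv}, \eqref{two} and $Q_\infty(\nu)<\infty$, the process $\chi(c_t)$ almost surely has integrable drift and finite quadratic variation on $[1,\infty)$. So it converges. Thus either eventually $c<2/3$, or eventually $c>1/3$. Now \eqref{two} proves the Claim.
\medskip

We show that both alternatives have probability zero. On the first, $\int_0^\infty\Tr A\,dt<\infty$. Let $\sigma$ be the time at which $\int_0^t\Tr A\,ds$ reaches a level $R$. Then
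$$\E\int_0^\sigma|X-a|^2dt=\E\int_0^\sigma\Tr A\,dt\le R.$$
As $R$ is arbitrary, $\int_0^\infty|X-a|^2dt<\infty$ almost surely on the first alternative. By \eqref{sde},
$$d\log D_t(X)=(X-a)\cdot dB+\tfrac12|X-a|^2dt,$$
so $D_t(X)$ has a finite limit there. However, conditioning on $\theta$ gives
$$\mathbb P(D_t(X)\le R)\le\mathbb P(|X-Y_t|>\epsilon)+R\sup_y\nu\{x:|x-y|\le\epsilon\}$$
for all $R,\epsilon>0$. Since $\nu$ has no atoms, $D_t(X)\to\infty$ in probability. So the first alternative has probability zero.

On the second alternative, $\int_1^\infty\|tA-1\|^2\frac{dt}t<\infty$ almost surely. Put $w=ta-\theta$, so that $dw=(tA-1)\,dW$. Let $\sigma$ now be the time at which $\int_1^t\|sA-1\|^2\frac{ds}s$ reaches $R$. The It\^o isometry and Fubini's theorem give
$$\E\int_1^\sigma|w_t|^2\frac{dt}{t^2}\le\int_1^\infty\E|w_{t\wedge\sigma}|^2\frac{dt}{t^2}\le\E|w_1|^2+R.$$
So $\int_1^\infty|w|^2t^{-2}dt<\infty$ almost surely on the second alternative. Let $p_t$ be the Lebesgue density of $Y_t$. Then $p_t(Y_t)=\frac t{2\pi}e^{-|\theta_t|^2/2t}Z_t$, and \eqref{sde} gives
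$$d\log p_t(Y_t)=t^{-1}w\cdot dW+\tfrac12t^{-2}|w|^2dt.$$
So $p_t(Y_t)$ has a finite limit there. However, there are open sets $U$ of arbitrarily small area with $\nu(U)=1$, and
$$\mathbb P(p_t(Y_t)\le R)\le\mathbb P(Y_t\notin U)+R\operatorname{area}(U).$$
Hence $p_t(Y_t)\to\infty$ in probability. The second alternative also has probability zero, which contradicts the Claim.
\end{proof}

\subsection{Convex functions on the hyperbolic plane}
For positive definite $J$ let $\mathcal N_{x,J}$ be the Gaussian law with mean $x$ and covariance $J^{-1}$. For a probability measure $\nu$ with finite second moment, let $\mathcal N_{\nu,J}=\int\mathcal N_{x,J}\,d\nu(x)$. With $\KL$ denoting relative entropy, put
$$i_\nu(x,J)=\KL(\mathcal N_{x,J}\,\|\,\mathcal N_{\nu,J}),\qquad I(\nu,J)=\int i_\nu(x,J)\,d\nu(x).$$
Thus $I(\nu,J)$ is the mutual information between a point with law $\nu$ and its noisy observation. Convexity of $\KL$ gives $0\le i_\nu(x,J)\le\frac12\int\langle J(x-y),x-y\rangle\,d\nu(y)$. So for $J\in\HH$ and $T<\infty$ we may define
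$$f^\nu_T(x,J)=\int_0^Ti_\nu(x,tJ)\,\frac{dt}t,\qquad F_T(\nu,J)=\int_0^TI(\nu,tJ)\,\frac{dt}t.$$
Clearly $F_T(g\nu,gJ)=F_T(\nu,J)$ for every affine map $g$ of determinant $\pm1$.

\begin{lemma}\label{convex}
If $\nu$ has compact support, then $F_T(\nu,\cdot)$ is a geodesically convex $C^2$ function on $\HH$. Its Laplacian at $J$ is at least $2Q_T(J^{1/2}\nu)$.
\end{lemma}
\begin{proof}
We use the derivative formulas for the Gaussian channel \cite{GSV,PP}. The first two derivatives of $I(\nu,\cdot)$ are expectations of polynomials in the conditional covariance $A$ of the point given its observation, so they are bounded. In particular $u(\alpha,\beta)=I(\nu,\diag(\alpha,\beta))$ satisfies
$$\partial_\alpha u=\tfrac12\E A_{11},\qquad\partial_\beta u=\tfrac12\E A_{22},\qquad\partial_\alpha\partial_\beta u=-\tfrac12\E A_{12}^2.$$
By invariance it suffices to compute at $J=1$. Put $\alpha=te^\tau$ and $\beta=te^{-\tau}$. Then $\partial_\tau^2=(t\partial_t)^2-4\alpha\beta\,\partial_\alpha\partial_\beta$, and therefore
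$$\frac{d^2}{d\tau^2}\Big|_{\tau=0}F_T(\nu,\diag(e^\tau,e^{-\tau}))=\E c_T+2\,\E\int_0^T(tA_{12})^2\frac{dt}t\ \ge\ 0.$$
This proves convexity. Rotating the coordinates by $\pi/4$ gives the orthogonal geodesic and replaces $A_{12}$ by $\pm\frac12(A_{11}-A_{22})$. Adding the two second derivatives gives the bound on the Laplacian.
\end{proof}

\begin{lemma}\label{compare}
Let $\nu\le R\mu$ be probability measures with finite second moments. If $J,J'\in\HH$ are at distance $r$, then for all $T$
$$\Big|\int\big(f^\mu_T(x,J)-f^\mu_T(x,J')\big)\,d\nu(x)-\big(F_T(\nu,J)-F_T(\nu,J')\big)\Big|\le r\log R.$$
\end{lemma}
\begin{proof}
We have $\int i_\mu(x,J)\,d\nu(x)=I(\nu,J)+h(J)$, where $h(J)=\KL(\mathcal N_{\nu,J}\|\mathcal N_{\mu,J})$ lies in $[0,\log R]$. Adding independent noise decreases relative entropy, so $h$ is increasing in $J$. Since $J\le e^rJ'$,
$$\int_0^T\big(h(tJ)-h(tJ')\big)\frac{dt}t\le\int_T^{e^rT}h(tJ')\frac{dt}t\le r\log R.$$
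The same holds with $J$ and $J'$ interchanged.
\end{proof}

\begin{proof}[Proof of Theorem \ref{measure}]
Replacing $\mu$ by an equivalent measure, we may assume that it has finite second moment. Put $\delta_T(x;J,J')=f_T^\mu(x,J)-f_T^\mu(x,J')$, and regard this as a random variable on $(\R^2,\mu)$.

\medskip
{\bf Claim 1.} For fixed $g\in\Lambda$ and $J,J'\in\HH$, the difference $\delta_T(gx;gJ,gJ')-\delta_T(x;J,J')$ is bounded in probability, uniformly in $T$.

{\it Proof of Claim 1.} Given $\epsilon>0$, choose a bounded set $K$ with $\mu(K)>1-\epsilon$ and $R\ge1$ with $g(\mu|_K)\le R\mu$. If $E\subset K$ and $\mu(E)\ge\epsilon$, apply Lemma \ref{compare} to $\nu=\mu|_E/\mu(E)$ and to $g\nu$. By the invariance of $F_T$, the average of the difference over $E$ has absolute value at most $M=2\operatorname{dist}(J,J')\log(R/\epsilon)$. So the subsets of $K$ on which the difference is $>M$, respectively $<-M$, each have measure less than $\epsilon$.

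\medskip
{\bf Claim 2.} Let $J_0$ lie in the interior of the convex hull of a finite set $P\subset\HH$. Then $\max_{J\in P}\delta_T(x;J,J_0)\to\infty$ in probability as $T\to\infty$.

{\it Proof of Claim 2.} Otherwise there are $T_n\to\infty$ and sets $E_n$ with $\mu(E_n)\ge\epsilon>0$, contained in a fixed compact set, on which these maxima are uniformly bounded above. Put
$$\nu_n=\mu|_{E_n}/\mu(E_n),\qquad\phi_n=F_{T_n}(\nu_n,\cdot)-F_{T_n}(\nu_n,J_0).$$
By Lemma \ref{compare} the functions $\phi_n$ are uniformly bounded above on $P$. They are convex, so the same bound holds on a disc $U$ centred at $J_0$. As $\phi_n(J_0)=0$, convexity along geodesics through $J_0$ also bounds them below on $U$. For a nonzero smooth $\chi\ge0$ with compact support in $U$, Lemma \ref{convex} gives
$$2\int_\HH\chi(J)\,Q_{T_n}(J^{1/2}\nu_n)\,dJ\le\int_\HH\phi_n\,\Delta\chi\,dJ\le\text{const}.$$
Pass to a subsequence with $\nu_n\to\nu$ weakly; then $\nu\le\mu/\epsilon$. For fixed $t$ and $y$, both the density $p_t(y)$ and the conditional covariance given $Y_t=y$ depend continuously on the measure. By Fatou's lemma, $Q_\infty(J^{1/2}\nu)<\infty$ for some $J$. Since $J^{1/2}\nu$ is singular and has no atoms, this contradicts Lemma \ref{square}.
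\medskip

Fix a countable dense $\Lambda$-invariant set $\mathcal Z\subset\HH$. Let $\Omega$ be the closure in $[-\infty,\infty]^{\mathcal Z\times\mathcal Z}$ of the set of arrays $(f(J)-f(J'))_{J,J'}$, where $f:\mathcal Z\to\R$. This is a compact metrizable $\Lambda$-space. Let $\Omega_0$ be the closed invariant set of those $\omega\in\Omega$ for which
\begin{equation}\label{strict}
\max_{J\in P}\omega(J,J_0)=\infty
\end{equation}
whenever $J_0\in\mathcal Z$ and $P\subset\mathcal Z$ are as in Claim 2.

There are countably many such pairs $(J_0,P)$. So we can choose $T_n$ growing so fast that the maps
$$\omega_n:\R^2\to\Omega,\qquad\omega_n(x)=n^{-1}\delta_{T_n}(x;\cdot,\cdot),$$
satisfy $\max_{J\in P}\omega_n(x)(J,J_0)\to\infty$ in probability for each pair. By Claim 1, the distance between $\omega_n(gx)$ and $g\omega_n(x)$ tends to $0$ in probability. After passing to a subsequence, there is a Borel map $x\mapsto\eta_x\in\Prob(\Omega)$ such that $\phi\circ\omega_n$ converges to $x\mapsto\int\phi\,d\eta_x$ weak$^*$ in $L^\infty(\mu)$ for every $\phi\in C(\Omega)$. Composition with $g$ is weak$^*$ continuous, so $\eta_{gx}=g\eta_x$ almost everywhere. Also $\eta_x(\Omega_0)=1$ almost everywhere.

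It remains to give an equivariant Borel map $\kappa_0:\Omega_0\to\Prob(\partial\HH)$, for then $\kappa(x)=\int\kappa_0\,d\eta_x$ works. For $\omega\in\Omega_0$, write $J\preceq J'$ if $\omega(J,J')<\infty$. This is a total preorder on $\mathcal Z$. Hence
$$K(\omega)=\bigcap_{J'\in\mathcal Z}\overline{\operatorname{conv}}\{J:J\preceq J'\}\subset\HH\cup\partial\HH$$
is the intersection of a chain of nonempty compact convex sets, and is nonempty. If it had interior, some $J_0\in\mathcal Z$ would be interior to the convex hull of finitely many $J\preceq J_0$, contrary to \eqref{strict}. So $K(\omega)$ is a point or a segment. Let $\kappa_0(\omega)$ be the average of the visual measures on $\partial\HH$ of its one or two extreme points, where the visual measure of a boundary point is its Dirac mass. This map is Borel and equivariant.
\end{proof}

\section{When amalgamated free products are RFD}

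Throughout this section $G=G_1\ast_HG_2$ and the groups $G_i$ are amenable.

\subsection{Central subgroups and amenable actions}

\begin{proposition}\label{crit}
Suppose that $\F$ separates the amalgam. Then $G$ is $\F$-approximable if the trivial representation is weakly contained in an $H$-regular one. The latter holds if

(a) some homomorphism of $G$ onto an amenable group is injective on $H$, or

(b) $H$ is central in one of the factors.
\end{proposition}
\begin{proof}
If $1\prec\sigma$ and $\sigma$ is $H$-regular, then $\pi\prec\pi\otimes\sigma\prec\F$ for every $\pi$, by Theorem \ref{regular}. In case (a), take for $\sigma$ the regular representation of the amenable quotient.

In case (b), say that $H$ is central in $G_2$. We induce from $H$, as in \cite[Section 3]{Chi}. Choose a section $s:G_2/H\to G_2$ and put $c(g,y)=s(gy)^{-1}gs(y)\in H$. On $\ell^2(G_1)\otimes\ell^2(G_2/H)$ let $G_1$ act by $\lambda\otimes1$, and let $G_2$ act by
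$$g(\xi\otimes\delta_y)=\lambda(c(g,y))\xi\otimes\delta_{gy}.$$
Since $c(h,y)=h$ for $h\in H$, the two actions agree on $H$ and define an $H$-regular representation of $G$. Given finitely many elements of $G_1\cup G_2$, first choose a finitely supported almost invariant unit vector $\eta\in\ell^2(G_2/H)$. Then choose a unit vector $\xi\in\ell^2(G_1)$ almost invariant under the given elements of $G_1$ and under the finitely many relevant values $c(g,y)$. The vector $\xi\otimes\eta$ is almost invariant.
\end{proof}

\begin{lemma}\label{centralizer}
If $H$ is normal in $G$ and $C=C_G(H)$, then $\ell^2(G/C)$ is weakly contained in an $H$-regular representation.
\end{lemma}
\begin{proof}
The group $Z=C\cap H$ is central in $C$, and $C/Z$ embeds in $(G_1/H)\ast(G_2/H)$. By the Kurosh theorem, $C/Z$ is a free product of countably many amenable groups. So $C$ is the free product of their amenable preimages $C_j$, amalgamated over $Z$. It therefore maps onto the central product
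$$\Big(\bigoplus_jC_j\Big)\Big/\Big\{(z_j)\in\bigoplus_jZ:\prod_jz_j=e\Big\}.$$
This group is amenable, and the map is injective on $Z$. Its kernel $K$ meets $H$ trivially. As $H$ is normal, it acts freely on $G/K$, so $\ell^2(G/K)$ is $H$-regular. Now use \eqref{ind}.
\end{proof}

\begin{proof}[Proof of Theorem A]
Suppose that $\F$ separates the points of $G$. We must show that $G$ is $\F$-approximable, and we may assume that $G$ is not amenable. By hypothesis $G/C$ is amenable, where $C=C_G(H)$. So $C$ is not amenable. The centralizer of any $g\in G_i\setminus H$ lies in $G_i$, as one sees in the free product $G/H$. Hence it does not contain $C$, and $\F$ separates the amalgam by Lemma \ref{sep}(i). Since $1\prec\ell^2(G/C)$, Lemma \ref{centralizer} and Proposition \ref{crit} complete the proof.
\end{proof}

\begin{corollary}\label{central}
Let $H$ be central and proper in both $G_1$ and $G_2$. Let $X_i\subset\widehat H$ be the set of characters by which $H$ acts in irreducible finite-dimensional representations of $G_i$. The following are equivalent:

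(i) $G$ is RFD;

(ii) $G$ is MAP;

(iii) $G_1/H$ and $G_2/H$ are MAP, and $X_1\cap X_2$ separates the points of $H$.
\end{corollary}
\begin{proof}
(i)$\Rightarrow$(ii) is clear.

(ii)$\Rightarrow$(iii): In an irreducible finite-dimensional representation of $G$, the group $H$ acts by a character from $X_1\cap X_2$. So these characters separate points. Let $g\in G_1\setminus H$ and $k\in G_2\setminus H$. Then $[g,k]\neq e$, so $\rho([g,k])\ne1$ for some irreducible finite-dimensional $\rho$. Neither $\rho(g)$ nor $\rho(k)$ is scalar. Thus $\rho\otimes\bar\rho$ is trivial on $H$ and nontrivial on $g$ and on $k$.

(iii)$\Rightarrow$(i): If $H$ acts by the same character in representations $\rho_1$ of $G_1$ and $\rho_2$ of $G_2$, then $\rho_1\otimes1$ and $1\otimes\rho_2$ define a representation of $G$. These representations separate the points of $H$. Together with the representations $1\oplus\sigma$, where $\sigma$ factors through $G\to G_i/H$, they separate the amalgam. Apply Proposition \ref{crit}(b).
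\end{proof}

\subsection{Polycyclic-by-finite factors}

\begin{proof}[Proof of Theorem B]
By Lemma \ref{sep}(iii), $\Ffin$ separates the amalgam. So (i) follows from Proposition \ref{crit}(b).

In case (ii), $H$ has a characteristic subgroup $N\cong\Z^d$ of finite index, with $d\le2$. Put
$$\Gamma=G/C_G(N)\le GL_d(\Z).$$
The group $C_G(N)/C_G(H)$ consists of automorphisms of $H$ that are trivial on $N$. Those which are also trivial on $H/N$ form an abelian subgroup of finite index, so this group is amenable. By \eqref{ind} and Lemma \ref{centralizer}, $\ell^2(\Gamma)$ is weakly contained in an $H$-regular representation. Theorem \ref{regular} now gives
\begin{equation}\label{tensor}
\pi\otimes\ell^2(\Gamma)\prec\Ffin\qquad\text{for every representation $\pi$ of $G$.}
\end{equation}
If $d\le1$, then $\Gamma$ is finite and we are done.

Let $d=2$, and let $\pi$ be a representation of $G$. Let $P$ be the spectral measure of $\pi|_N$ on $\widehat N=\T^2$, and let $\mu$ be a probability measure with the same null sets. It is $\Gamma$-quasi-invariant. Invariant Borel sets give subrepresentations of $\pi$, so after a countable direct sum decomposition we are in one of four cases.

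\smallskip
{\it Case 1: $\mu$ is absolutely continuous.} Then $\pi$ is $N$-regular, hence $H$-regular, and Theorem \ref{regular} applies.

\smallskip
{\it Case 2: $\mu$ is carried by the points of some finite order $m$.} Then $\pi$ factors through $G/N^m$. This is an amalgam of polycyclic-by-finite groups over a finite normal subgroup. It has property FD by Lemma \ref{sep}(iii) and Theorem \ref{regular}.

\smallskip
{\it Case 3: $\mu$ is carried by the orbit of a point $x$ of infinite order.} If $\gamma\in SL_2(\Z)$ fixes $x$, then $\det(\gamma-1)=0$, so $\gamma$ is unipotent. Hence the stabilizer of $x$ in $\Gamma$ is virtually abelian, and it fixes a probability measure on $\partial\HH$. This gives an equivariant map $\kappa$ from the orbit to $\Prob(\partial\HH)$.

\smallskip
{\it Case 4: $\mu$ is singular and has no atoms.} Lift its measure class to $\R^2$ and apply Theorem \ref{measure} to $\Lambda=\Z^2\rtimes\Gamma$. Translations act trivially on $\HH$, so we obtain an almost everywhere equivariant map $\kappa:\T^2\to\Prob(\partial\HH)$.

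\smallskip
We finish Cases 3 and 4 together. The group $\Gamma$ is discrete in $GL_2(\R)$, and $\partial\HH$ is a compact homogeneous space of $GL_2(\R)$ with solvable stabilizers. So the action of $\Gamma$ on $\partial\HH$ is topologically amenable \cite[Th.~5.4.1]{BO}. That is, there are continuous maps $z\mapsto p_n^z\in\Prob(\Gamma)$ with $\sup_z\|p_n^{\gamma z}-\gamma p_n^z\|_1\to0$ for each $\gamma\in\Gamma$. Put $q_n^x=\int p_n^z\,d\kappa(x)(z)$. Then $\|q_n^{\gamma x}-\gamma q_n^x\|_1\to0$ uniformly on a conull set. Define isometries
$$V_n\xi=\sum_{s\in\Gamma}\Big(\int q_n^x(s)^{1/2}\,dP(x)\Big)\xi\otimes\delta_s.$$
If $g\in G$ has image $\gamma\in\Gamma$, then
$$V_n^*(\pi(g)\otimes\lambda(\gamma))V_n=\Big(\int\sum_s\big(q_n^x(s)\,(\gamma q_n^{\gamma^{-1}x})(s)\big)^{1/2}dP(x)\Big)\pi(g)\longrightarrow\pi(g).$$
Thus $\pi\prec\pi\otimes\ell^2(\Gamma)$, and \eqref{tensor} gives $\pi\prec\Ffin$. This proves (ii). The last assertion follows from \eqref{SL2}.
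\end{proof}

\section{HNN-extensions}

The next statement extends \cite[Cor.~7.4]{Sh} to subgroups that need be neither central nor finitely generated.

\begin{corollary}
Let $A$ be amenable, let $H\le A$ be any subgroup, and let $G=\langle A,t\mid[t,h]=e,\ h\in H\rangle$. The following are equivalent:

(i) $G$ is $\F$-approximable;

(ii) $\F$ separates the points of $G$;

(iii) the representations of $A$ in $\F$ separate its points, and for each $g\in A\setminus H$ one of them satisfies $\rho(g)\notin\spn\rho(H)$.

\noindent In particular $G$ is RFD if and only if it is MAP.
\end{corollary}
\begin{proof}
(i)$\Rightarrow$(ii) is clear. For (ii)$\Rightarrow$(iii), note that $[t,g]\ne e$ for $g\in A\setminus H$ by Britton's lemma, and argue as in Lemma \ref{sep}(i).

For (iii)$\Rightarrow$(i), write $G=A\ast_H(H\times\langle t\rangle)$. The natural map $G\to A\times\langle t\rangle$ is injective on $H$. The representations of $A$ in (iii), together with the representations $1\oplus\chi$ for characters $\chi$ of $\langle t\rangle$ of finite order, separate this amalgam. Apply Proposition \ref{crit}(a).
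\end{proof}

\section{Negative results}

\subsection{Central subgroups}
The condition on $X_1\cap X_2$ in Corollary \ref{central} does not follow from conditions on the two factors separately. The following example shows that \cite[Th.~4.1]{Chi}, as stated in the arXiv version, needs such a compatibility hypothesis.

\begin{proposition}\label{nilp}
There are RF nilpotent groups $G_1,G_2$ with a common central subgroup $H\cong\Z$ such that both $G_i/H$ are free abelian and $G_1\ast_HG_2$ is not MAP.
\end{proposition}
\begin{proof}
For a prime $p$ let $P_p$ be generated by $z$ and $x_n,y_n$ $(n\ge1)$, where $[x_n,y_n]=z^{p^n}$ and all other pairs of generators commute. It is a central extension of a free abelian group by $\langle z\rangle\cong\Z$. Killing $z^{p^k}$ and all $x_n,y_n$ with $n\ge k$ gives a finitely generated nilpotent group in which $z$ has order $p^k$. Hence $P_p$ is RF.

Suppose that $z$ acts by a scalar $\zeta$ in a $d$-dimensional representation. If $\zeta^{p^n}\neq1$, the images of $x_n,y_n$ generate a $*$-algebra without characters. These algebras commute with one another, so there are at most $\log_2d$ such $n$. Thus $\zeta$ has $p$-power order. Consequently $z$ acts trivially in every finite-dimensional representation of $P_2\ast_{\langle z\rangle}P_3$.
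\end{proof}

\subsection{Normal subgroups}

\begin{proof}[Proof of Theorem C]
The RFD property passes to subgroups, and we can multiply all groups by $\Z^{n-4}$. So it suffices to treat $n=4$.

Let $\phi=(1+\sqrt5)/2$, and let $a\mapsto a'$ be the Galois conjugation of $\mathbb Q(\sqrt5)$. Consider the lattice $L=\{(a,a'):a\in\Z[\phi]^2\}$ in $\R^2\times\R^2$ and the torus $X=(\R^2\times\R^2)/L$. A matrix $\gamma\in SL_2(\Z[\phi])$ acts on $X$ by $(v,w)\mapsto(\gamma v,\gamma'w)$, and hence acts on $H=\widehat X\cong\Z^4$. The matrices
$$s=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\qquad r=\begin{pmatrix}\phi&-1\\1&0\end{pmatrix}$$
have orders $4$ and $10$. Put
$$G=(H\rtimes\langle s\rangle)\ast_H(H\rtimes\langle r\rangle)=H\rtimes(\Z/4\ast\Z/10).$$
This group is RF by Lemma \ref{sep}(iii).

The element $\gamma_1=rs^{-1}r$ acts by the matrix $\left(\begin{smallmatrix}2\phi&-1\\1&0\end{smallmatrix}\right)$. Put $\gamma_2=s\gamma_1s^{-1}$. Both matrices have trace $1+\sqrt5>2$, so they are hyperbolic. The eigenlines of $\gamma_1$ have positive slopes, and those of $\gamma_2$ have negative slopes. The conjugates $\gamma_j'$ have trace $1-\sqrt5\in(-2,2)$, so they are elliptic, and they have infinite order.

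In a finite-dimensional representation of $G$, the spectrum of $H$ is a finite invariant subset of $X$. No eigenvalue of $\gamma_1$ or $\gamma_1'$ is a root of unity, so this subset consists of torsion points. These lift to points $(a,a')$ with $a\in\mathbb Q(\sqrt5)^2$. Therefore
\begin{equation}\label{tors}
\text{if a lift $(v,w)$ of a point of this spectrum has $w\ne0$, then $v\neq0$.}
\end{equation}

Let $\pi$ be the representation of $G$ on $L^2(\R^2)$ given by
$$(\pi(h)\xi)(w)=h(0,w)\xi(w),\qquad(\pi(\gamma)\xi)(w)=\xi(\gamma'^{-1}w),$$
for $h\in H$ and $\gamma\in\Z/4\ast\Z/10$. Choose $\epsilon>0$ so small that, for $U=\{(v,w):|v|<\epsilon,\ 0<|w|<\epsilon\}$, the set $U\cup\gamma_1U\cup\gamma_2U$ maps injectively into $X$. Since $\gamma_j'$ is elliptic, there are compact $\gamma_j'$-invariant elliptical annuli $E_j\subset\{0<|w|<\epsilon\}$ such that $E_1\cap E_2$ has positive area. Their normalized indicator functions $\xi_j$ satisfy
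$$\pi(\gamma_j)\xi_j=\xi_j,\qquad\langle\xi_1,\xi_2\rangle>0.$$

Suppose that $G$ is RFD. By \cite[Th.~2.4]{EL}, $\pi$ is a pointwise strong limit of finite-dimensional representations on subspaces. So there are finite-dimensional representations $\rho_k$ and unit vectors $\xi_{j,k}$ with
$$\langle\rho_k(g)\xi_{i,k},\xi_{j,k}\rangle\to\langle\pi(g)\xi_i,\xi_j\rangle\qquad(g\in G,\ i,j=1,2).$$
Let $\mu_{j,k}$ be the spectral measure of $\xi_{j,k}$ for $\rho_k|_H$. These measures converge weakly to normalized area on $\{0\}\times E_j$, so $\mu_{j,k}(U)\to1$. Also $\|\gamma_j\mu_{j,k}-\mu_{j,k}\|\to0$, because $\|\rho_k(\gamma_j)\xi_{j,k}-\xi_{j,k}\|\to0$.

Lift $\mu_{j,k}|_U$ to $U\subset\R^4$. By the choice of $\epsilon$, the lifts are still asymptotically $\gamma_j$-invariant in norm. By \eqref{tors} we can push them forward to the projective line under $(v,w)\mapsto[v]$. Every weak limit of the resulting measures is a $\gamma_j$-invariant probability measure, so it is carried by the two eigenlines of $\gamma_j$.

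Choose disjoint open neighbourhoods $O_1,O_2$ of the two pairs of eigenlines. The sets
$$B_j=\{(v,w)\in U:v\ne0,\ [v]\in O_j\}$$
have disjoint images in $X$, and $\mu_{j,k}(B_j)\to1$. Thus $\xi_{1,k}$ and $\xi_{2,k}$ lie asymptotically in orthogonal spectral subspaces, and $\langle\xi_{1,k},\xi_{2,k}\rangle\to0$. This contradicts $\langle\xi_1,\xi_2\rangle>0$.
\end{proof}

\end{document}
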